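\documentclass[10pt]{article}
\usepackage{amssymb,amsfonts,amsmath}

\def\IS{{\mathbb S}}
\def\IK{{\mathbb K}}
\def\IC{{\mathbb C}}
\def\ID{{\mathbb D}}
\def\cA{{\mathcal A}}
\def\wbar{{\overline{w}}}
\def\eps{\varepsilon}
\DeclareMathOperator{\re}{Re}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title{Linear comparison and regularity for the Ahlfors-Hopf equation.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Martin and Yao proved that a local minimum of the $p$-conformal energy
\[ \mathsf{E}^\ast_\cA(h)=\int_\ID \cA(\IK(w,h))\,J(w,h)\,dw,\qquad \cA(t)\approx t^p,\quad p>1, \]
with quasisymmetric boundary values is a diffeomorphism, provided that
$\IK(w,h)\in L^1(\ID)\cap L^r_{loc}(\ID)$ for some $r>1$. We give a short proof.
We subtract from $h$ the small linear solutions of its inner variational equation and count
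branch points. This shows that $h$ is locally quasiconformal, and classical Schauder theory
then applies. The argument works for every homeomorphic solution of the equation, so the
hypothesis $\IK(w,h)\in L^r_{loc}(\ID)$ is not needed.
\end{abstract}

\section{Introduction}

Let $\Omega\subset\IC$ be a domain. We say that $h\in W^{1,1}_{loc}(\Omega,\IC)$ has
{\em finite distortion} if its Jacobian $J(w,h)=|h_w|^2-|h_\wbar|^2$ is nonnegative and locally
integrable, and $Dh=0$ almost everywhere on the set where $J(w,h)=0$. On that set we put
$\IK(w,h)=1$, and elsewhere
\[ \IK(w,h)=\frac{|h_w|^2+|h_\wbar|^2}{|h_w|^2-|h_\wbar|^2}. \]
For self mappings of the unit disk $\ID$, with prescribed values on $\IS=\partial\ID$, consider the
energy
\begin{equation}\label{energy}
\mathsf{E}^\ast_\cA(h)=\int_\ID \cA(\IK(w,h))\,J(w,h)\,dw .
\end{equation}
When $h$ is a homeomorphism this is the mean distortion of $h^{-1}$. Its study is motivated by the
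conjecture of Iwaniec, Martin and Onninen \cite{IMO} that there are diffeomorphic minimisers.

Throughout, $\cA:[1,\infty)\to[1,\infty)$ is convex and $C^1$, with
\begin{equation}\label{A1}
\cA'(1)>0,\qquad \lim_{t\to\infty}\cA'(t)=\infty .
\end{equation}
In order to differentiate the energy, and only for that, we shall also want
\begin{equation}\label{A2}
\cA(2t)\leq C\cA(t).
\end{equation}
This includes the setting of Martin and Yao \cite{MY}. Their condition $p\cA(t)\leq t\cA'(t)$ with
$p>1$ implies (\ref{A1}), and their growth assumption $\cA(t)\approx t^p$ implies (\ref{A2}).

\subsection{The inner variational equation.}

A local minimum of (\ref{energy}) satisfies the {\em Ahlfors-Hopf equation}
\begin{equation}\label{AH}
\cA'(\IK(w,h))\,h_w\overline{h_\wbar}=\Phi,\qquad \Phi\mbox{ holomorphic};
\end{equation}
the calculation is recalled in \S\ref{variation}. By a {\em solution} we mean a $W^{1,2}_{loc}$
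mapping of finite distortion for which (\ref{AH}) holds almost everywhere.

Iwaniec, Kovalev and Onninen showed that solutions are locally Lipschitz \cite{IKO2}, and that for
$\cA(t)=t$ the homeomorphic ones are harmonic diffeomorphisms \cite{IKO1}. For $p>1$ the main
theorem of \cite{MY} (Theorem 1.4 there) is the following, except that for the second assertion
it also assumes $\IK(w,h)\in L^r_{loc}(\ID)$ for some $r>1$.

\begin{theorem}\label{main}
Assume (\ref{A1}) and (\ref{A2}). Let $h:\ID\to\ID$ be a mapping of finite distortion with
$\mathsf{E}^\ast_\cA(h)<\infty$, with quasisymmetric boundary values $h_0:\IS\to\IS$, and with
$\IK(w,h)\in L^1(\ID)$. Then $h$ is a homeomorphism. If $h$ is also a local minimum of
$\mathsf{E}^\ast_\cA$, then it is a diffeomorphism, of class $C^\infty$ when $\cA$ is.
\end{theorem}

The proof in \cite{MY} passes to $h^{-1}$ and quotes the regularity theorem of \cite{MY2}. That
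theorem constructs a very weak solution of an auxiliary Beltrami equation and improves it using the
invertibility of Beltrami operators in the whole critical interval, which rests on Astala's area
distortion theorem. Martin and Yao have since removed the higher integrability hypothesis for
minimisers \cite{MY4}. Following \cite{MY3}, they build a diffeomorphic solution with the same
$\Phi$, by uniformly elliptic approximation and the nonlinear Riemann mapping theorem, and then
identify it with $h$ through a uniqueness theorem. The problem on Riemann surfaces is treated in
\cite{MY5}, by approximation with exponential energies. Integrands $\cA$ of linear growth, which
(\ref{A1}) excludes, are studied by Guerra and Tione \cite{GT}.

Our contribution is a direct proof which needs no inverse mapping, no $L^q$ theory and no
construction of nonlinear solutions. It gives the following local statement.

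\begin{theorem}\label{local}
Assume (\ref{A1}), and let $h:\Omega\to h(\Omega)$ be a homeomorphic solution of (\ref{AH}). Then
$h$ is a diffeomorphism with locally H\"older continuous derivatives. If $\cA\in C^\infty$, then
$h\in C^\infty$.
\end{theorem}

The idea is this. In a natural parameter for $\Phi$ the equation has linear solutions $L$, and it
degenerates only when the gradient is small. Each difference $h-L$ is quasiregular. If $L$ is small
this difference has the same degree as $h$, which leaves no room for a point where $Dh=L$. So the
gradient is never small.

Subtracting special solutions and comparing degrees is the method of \cite{IKO2}, where solutions
with {\em large} gradient give an upper bound for $Dh$. Related topological arguments confine
gradients in \cite{FS} and keep them away from zero in \cite{GT}. What we add is the comparison with
small linear solutions, together with a parity argument on a double cover which deals with the zeros
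of $\Phi$ at the same time. The quasiregularity of differences of solutions is due to Martin and Yao
\cite[\S 3]{MY}; we give an independent proof for general $\cA$. It also yields their uniqueness
theorem in a few lines.

\begin{theorem}\label{unique}
Assume (\ref{A1}). Let $g,h:\overline\ID\to\overline\ID$ be continuous, and solutions of (\ref{AH})
in $\ID$ with the same $\Phi$. Suppose that $h$ is a homeomorphism and that $g$ maps $\IS$
homeomorphically onto $\IS$. If $g(0)=h(0)$ and $g(1)=h(1)$, then $g\equiv h$.
\end{theorem}

\subsection{Classical tools.}

We write $|\cdot|$ for the operator norm. A mapping $G\in W^{1,2}_{loc}$ is {\em $Q$-quasiregular} if
$|DG|^2\leq Q\det DG$ almost everywhere. A {\em branch point} is a point in no neighbourhood of which
$G$ is injective. We use the following textbook facts.

\begin{enumerate}
\item[(a)] (Stoilow factorisation, \cite[Chapter 5]{AIM}.) A quasiregular mapping is a
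quasiconformal homeomorphism of the plane followed by a holomorphic function. So it is locally
H\"older continuous and its bounded isolated singularities are removable. If nonconstant, it is open
and obeys the maximum principle and the argument principle.

\item[(b)] (Caccioppoli's inequality and compactness, \cite[Chapter 5]{AIM}.) An $L^2_{loc}$ limit
of $Q$-quasiregular mappings is $Q$-quasiregular.

\item[(c)] (Schauder theory, \cite[Chapter 15]{AIM}.) A homeomorphic $W^{1,2}_{loc}$ solution of the
linear equation $h_\wbar=\nu\overline{h_w}$, with $\nu\in C^\alpha$, $0<\alpha<1$ and
$|\nu|\leq k<1$, is $C^{1,\alpha}_{loc}$ and has positive Jacobian everywhere. By the usual
bootstrap, a $C^{1,\alpha}_{loc}$ solution of $h_\wbar=B(w,h_w)$ is $C^\infty$ if, near the graph of
$h_w$, the function $B(w,\xi)$ is $C^\infty$ and $|B_\xi|+|B_{\overline\xi}|<1$.

\item[(d)] (Continuity and degree, \cite[Chapters 2 and 3]{HK}.) A mapping $H\in W^{1,2}_{loc}(\Omega)$
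of finite distortion is continuous. If $W\Subset\Omega$ is open and the disk $V$ misses
$H(\partial W)$, then
\[ \int_W\psi(H)\,J(w,H)\,dw=\deg(H,W,V)\int\psi,\qquad \psi\in C_c(V). \]
\end{enumerate}

\section{Diffeomorphisms; proof of Theorem \ref{local}.}

If $\Phi\equiv0$, then $h_\wbar=0$ and $h$ is conformal. So let $\Phi\not\equiv0$. Then $Dh\neq0$
almost everywhere, hence $J(w,h)>0$ almost everywhere, and $h$ preserves orientation by (d).

\subsection{The linear solutions and their ellipticity.}

In a coordinate $\zeta=x+iy$ with $d\zeta^2=4\Phi\,dw^2$, equation (\ref{AH}) reads
\[ \cA'(\IK)\big(|h_x|^2-|h_y|^2-2i\re(h_x\overline{h_y})\big)=1 . \]
Given that the Jacobian is positive, this says exactly that $h_y=i\kappa h_x$, where $0<\kappa<1$ is
related to $s=|h_x|$ by
\begin{equation}\label{kappa}
\frac1{s^2}=(1-\kappa^2)\,\cA'\Big(\frac{\kappa+\kappa^{-1}}{2}\Big).
\end{equation}
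By convexity and (\ref{A1}), the right side decreases strictly from $\infty$ to $0$ as $\kappa$ runs
through $(0,1)$. Thus (\ref{kappa}) defines an increasing homeomorphism $s\mapsto\kappa(s)$ of
$(0,\infty)$ onto $(0,1)$. Put
\[ L_\lambda(x+iy)=\lambda\,\big(x+i\kappa(|\lambda|)\,y\big),\qquad \lambda\in\IC\setminus\{0\}. \]
These are the linear solutions, and $|L_\lambda|=|\lambda|$. In the coordinate $\zeta$ our equation
has become
\begin{equation}\label{inclusion}
Dh=L_{h_x}\quad\mbox{almost everywhere.}
\end{equation}

\begin{lemma}\label{elliptic}
For all $\lambda,\lambda'\neq0$,
\[ |L_\lambda-L_{\lambda'}|^2\leq\frac{4}{\kappa(|\lambda|)}\,\det(L_\lambda-L_{\lambda'}). \]
\end{lemma}

\noindent{\bf Proof.} Since $\kappa$ is increasing, it suffices to treat the case
$s=|\lambda|\geq s'=|\lambda'|$. Write $k=\kappa(s)$, $t=ks$ and $t'=\kappa(s')s'$, and let $\theta$
be the angle between $\lambda$ and $\lambda'$. For $M=L_\lambda-L_{\lambda'}$ we have
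\begin{align*}
\det M&=(s-s')(t-t')+(st'+s't)(1-\cos\theta),\\
|M|^2\leq|M(1)|^2+|M(i)|^2&=(s-s')^2+(t-t')^2+2(ss'+tt')(1-\cos\theta).
\end{align*}
By (\ref{kappa}), $s^2-t^2=1/\cA'(\frac12(k+k^{-1}))$ is a nondecreasing function of $s$. Hence
$t^2-t'^2\leq s^2-s'^2$. Together with $t'\leq ks'$ this gives
\[ k(s-s')\leq t-t'\leq\frac{s+s'}{t+t'}\,(s-s')\leq\frac2k\,(s-s'). \]
So $(s-s')^2+(t-t')^2\leq\frac3k(s-s')(t-t')$. Also $2(ss'+tt')\leq4ss'=\frac4k\,s't$, and the lemma
follows. \hfill$\Box$

\medskip

The point is that the constant does not depend on $\lambda'$. We record the lemma also in the
original coordinate. If two linear maps $M,N$ of positive determinant satisfy (\ref{AH}) with the
same nonzero value of $\Phi$, then, since $1/\kappa\leq2\IK$,
\begin{equation}\label{invariant}
|M-N|^2\leq8\,\IK(M)\det(M-N).
\end{equation}

\subsection{The gradient is not small.}

Fix a point of $\Omega$. We may take it to be $0$, with $h(0)=0$. Write $\Phi(w)=w^nq(w)^2$, where
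$n\geq0$ and $q$ is holomorphic and zero free near a closed disk $\{|w|\leq\rho^2\}\subset\Omega$. To
make the natural parameter single valued we substitute $w=u^2$. On the closure of
$\Delta=\{|u|<\rho\}$ put
\[ \tilde h(u)=h(u^2),\qquad \zeta(u)=4\int_0^u v^{n+1}q(v^2)\,dv . \]
Then $d\zeta^2=4\Phi\,dw^2$, the function $\zeta$ has a zero of order $n+2$ at $0$, and
$\zeta(-u)=(-1)^n\zeta(u)$. Near each $u\neq0$ we can use $\zeta=x+iy$ as a coordinate, and $\tilde h$
satisfies (\ref{inclusion}). In particular the partial derivative $\tilde h_x$ exists and is nonzero
almost everywhere in $\Delta$.

\begin{lemma}\label{lower}
There are a disk $U\subset\Delta$ about $0$ and an $\eps>0$ such that $|\tilde h_x|\geq\eps$ almost
everywhere in $U$.
\end{lemma}

\noindent{\bf Proof.} For $\lambda\neq0$ set
\[ G_\lambda=\tilde h-L_\lambda\circ\zeta\in W^{1,2}(\Delta). \]
By (\ref{inclusion}) and Lemma \ref{elliptic}, each $G_\lambda$ is quasiregular. Let
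$3\delta=\min_{\partial\Delta}|\tilde h|$, which is positive as $h$ is injective. Let $U$ be a disk
about $0$ on which $|\tilde h|<\delta$, and put $\eps=\delta/\max_{\overline\Delta}|\zeta|$. For each
$\lambda$ with $0<|\lambda|<\eps$ we prove three claims.

\medskip

\noindent{\em 1. $G_\lambda$ has at most one branch point in $U$.}
Let $V=\{|z|<2\delta\}$. The loop $\tilde h|_{\partial\Delta}$ winds twice about each point of $V$.
Since $|G_\lambda-\tilde h|<\delta$, the loop $G_\lambda|_{\partial\Delta}$ misses $\overline V$ and
does the same. So $G_\lambda$ takes each value in $V$ exactly twice, counting multiplicity. Also
$G_\lambda(U)\subset V$. The component of $G_\lambda^{-1}(V)$ containing $U$ is simply connected by
the maximum principle, and it is mapped properly onto $V$. By (a), after a homeomorphic change of
variable $G_\lambda/2\delta$ is there a Blaschke product of degree at most two. Such a product has at
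most one critical point in the disk.

\medskip

\noindent{\em 2. The origin is a branch point of $G_\lambda$.}
If $n$ is even, then $G_\lambda(-u)=G_\lambda(u)$. Let $n$ be odd, and suppose that $G_\lambda$ is
injective near $0$. As $u$ traverses a small circle about $0$, the loops
\[ G_\lambda(u)-G_\lambda(-\tau u),\qquad 0\leq\tau\leq1, \]
avoid $0$, so they all have the same winding number. For $\tau=0$ this number is $1$. For $\tau=1$
the loop is $-2L_\lambda(\zeta(u))$, with winding number $n+2$. This is a contradiction.

\medskip

\noindent{\em 3. If $\tilde h_x(u_0)=\lambda$ at a point $u_0\neq0$, then $u_0$ is a branch point of
$G_\lambda$.}
For small $\tau>0$ define $u_\tau$ near $u_0$ by $\zeta(u_\tau)=\zeta(u_0)+\tau$, and put
\[ \lambda_\tau=\frac{\tilde h(u_\tau)-\tilde h(u_0)}{\tau}. \]
Because $L_{\lambda_\tau}(\tau)=\lambda_\tau\tau$, we have
$G_{\lambda_\tau}(u_\tau)=G_{\lambda_\tau}(u_0)$. As $\tau\to0$ we have $\lambda_\tau\to\lambda$, so
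$G_{\lambda_\tau}\to G_\lambda$ uniformly. Suppose $G_\lambda$ were injective on a closed disk about
$u_0$. Then $G_\lambda-G_\lambda(u_0)$ would have winding number $1$ on its boundary, and so would
$G_{\lambda_\tau}-G_{\lambda_\tau}(u_0)$ for small $\tau$. But this last mapping is quasiregular and
has the two zeros $u_0$ and $u_\tau$ in the disk, contrary to the argument principle.

\medskip

Together the three claims show that in $U\setminus\{0\}$ the derivative $\tilde h_x$ takes no value
$\lambda$ with $0<|\lambda|<\eps$. \hfill$\Box$

\subsection{Smoothness.}

The equation is now uniformly elliptic in $U$, and we can use difference quotients in the familiar
way (compare \cite{Sv}). By (\ref{inclusion}) and the two lemmas, the mappings
$\tau^{-1}(\tilde h(\zeta+\tau)-\tilde h(\zeta))$, defined locally in $U\setminus\{0\}$, are
$4/\kappa(\eps)$-quasiregular. By (b) so is their limit $\tilde h_x$. Then $\beta=1/\tilde h_x$ is
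quasiregular and bounded by $1/\eps$ in $U\setminus\{0\}$. By (a) it extends to a locally H\"older
continuous function in $U$.

The ratio $\nu=h_\wbar/\overline{h_w}$ is unaffected by conformal changes of the independent
variable. Computing it in the coordinate $\zeta$ gives
\begin{equation}\label{nu}
\nu(u^2)=m(|\beta(u)|)\,\frac{\overline{\beta(u)}}{\beta(u)},\qquad
m(\sigma)=\frac{1-\kappa(1/\sigma)}{1+\kappa(1/\sigma)},\quad m(0)=0 .
\end{equation}
In particular $|\nu|\leq m(1/\eps)<1$. The function $m$ is Lipschitz on $[0,1/\eps]$. Indeed, if
$0<\sigma_2<\sigma_1\leq1/\eps$ and $\kappa_j=\kappa(1/\sigma_j)$, then (\ref{kappa}) and the
monotonicity of $\cA'$ give
\[ \sigma_1^2-\sigma_2^2\geq\cA'(1)(\kappa_2^2-\kappa_1^2)
\geq2\cA'(1)\kappa(\eps)(\kappa_2-\kappa_1)\geq0. \]
As $m(0)=0$, the expression for $\nu$ in (\ref{nu}) is a Lipschitz function of $\beta$. So $\nu(u^2)$
is H\"older continuous near $0$. The same is then true of $\nu(w)$, since any $w,w'$ have square roots
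with $|u-u'|^2\leq|w-w'|$. Now $h_\wbar=\nu\overline{h_w}$, and (c) shows that $h$ is a
$C^{1,\alpha}$-diffeomorphism near the chosen point.

Finally let $\cA\in C^\infty$. The radial mapping
\[ \Psi(z)=\cA'\Big(\frac{1+|z|^2}{1-|z|^2}\Big)\,z \]
is a smooth diffeomorphism of $\ID$ onto $\IC$, and (\ref{AH}) says that
$\Psi(\nu)=\overline{\Phi/h_w^2}$. That is,
\[ h_\wbar=B(w,h_w),\qquad
B(w,\xi)=\overline\xi\;\Psi^{-1}\Big(\,\overline{\Phi(w)/\xi^2}\,\Big). \]
The function $B$ is smooth for $\xi\neq0$, and we know that $h_w\neq0$. Moreover
$|B_\xi|+|B_{\overline\xi}|<1$. Where $\Phi(w)\neq0$ this follows from (\ref{invariant}), and where
$\Phi(w)=0$ we have $B(w,\cdot)\equiv0$. By (c), $h$ is $C^\infty$. \hfill$\Box$

\section{Local minima; proof of Theorem \ref{main}.}

In view of Theorem \ref{local}, we need only show that $h$ is a homeomorphism and that a local
minimum solves (\ref{AH}). Both steps are standard. The first also follows from the factorisation
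theorem of Iwaniec and \v Sver\'ak \cite{IS}, which is essentially the route taken in \cite{MY}. We
give instead a direct argument by degree and capacity, of the kind found in \cite{Ball,HK}.

\subsection{Injectivity.}

Since $\cA(t)\geq ct$ for some $c>0$, finite energy gives $h\in W^{1,2}(\ID)$. Extend $h$ to a mapping
$H$ of the plane, using a quasiconformal self mapping of $\IC\setminus\ID$ with boundary values $h_0$.
Then $H\in W^{1,2}_{loc}(\IC)$ has finite distortion and $\IK(w,H)\in L^1_{loc}(\IC)$. It is continuous
by (d), and it is proper of degree one. Hence
\begin{equation}\label{area}
\int_\IC\psi(H)\,J(w,H)\,dw=\int_\IC\psi,\qquad\psi\in C_c(\IC).
\end{equation}

The preimage of any disk $V$ is connected. Indeed, a component $W$ of $H^{-1}(V)$ has
$H(\partial W)\subset\partial V$, so $H$ is not constant on $W$. As the distortion is finite, the
Jacobian is then positive on a subset of $W$ of positive measure, and $\deg(H,W,V)\geq1$ by (d). Two
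such components would contradict (\ref{area}).

Now suppose $H(a)=H(b)=z_0$ with $a\neq b$, and let $E$ be the bounded set $\{|H-z_0|<1\}$. Let $\phi$
be a smooth real function, compactly supported in $\{|z-z_0|<1\}$ and equal to $1$ on some disk $V$
about $z_0$. Every line which crosses the segment $[a,b]$ at right angles meets the connected set
$H^{-1}(V)$. On such a line $\phi\circ H$ takes both the values $0$ and $1$. Integrating over these
lines, and then using $|DH|^2\leq2\,\IK J$, the Cauchy-Schwarz inequality and (\ref{area}), we find
\[ |a-b|^2\leq\Big(\int_E|\nabla\phi(H)|\,|DH|\Big)^2
\leq2\int_E\IK(w,H)\,dw\;\int_\IC|\nabla\phi|^2 . \]
A point has zero capacity, so the last integral can be made arbitrarily small. This is a
contradiction. Thus $H$ is injective and, being proper, it is a homeomorphism of $\IC$. It maps
$\IC\setminus\ID$ onto itself, so $h$ is a homeomorphism of $\ID$ onto $\ID$.

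\subsection{The first variation.}\label{variation}

Let $\varphi\in C_0^\infty(\ID)$ and $g(w)=w+t\varphi(w)$ with $t$ real and small. The mapping
$h\circ g^{-1}$ has the same boundary values as $h$. By the chain rule its energy is
$\int_\ID\cA(\IK_t)J(w,h)\,dw$, where on the set $\{J(w,h)>0\}$
\[ \IK_t=\IK(w,h)\,\IK(w,g)
-\frac{4\re\big(h_w\overline{h_\wbar}\;\overline{g_w}\,g_\wbar\big)}{J(w,h)\,J(w,g)} . \]
Write $\IK=\IK(w,h)$. For small $t$ we have $\IK_t\leq2\IK$ and $|\partial_t\IK_t|\leq C\IK$.
Convexity and (\ref{A2}) give $\IK\cA'(2\IK)\leq\cA(3\IK)\leq C\cA(\IK)$, so we may differentiate
under the integral. Since $\IK(w,g)=1+O(t^2)$, at a local minimum
\[ 0=\frac{d}{dt}\Big|_{t=0}\mathsf{E}^\ast_\cA(h\circ g^{-1})
=-4\re\int_\ID\cA'(\IK)\,h_w\overline{h_\wbar}\;\varphi_\wbar\,dw . \]
The same holds with $i\varphi$ in place of $\varphi$, and Weyl's lemma gives (\ref{AH}). Theorem
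\ref{local} now completes the proof. \hfill$\Box$

\section{Uniqueness; proof of Theorem \ref{unique}.}

By Theorem \ref{local}, $\IK(w,h)$ is locally bounded. So $\eta=g-h$ is locally quasiregular by
(\ref{invariant}); if $\Phi\equiv0$ it is holomorphic. We finish with a short form of the boundary
argument of \cite[\S 9.2]{AIM}.

Suppose $\eta\not\equiv0$. As $\eta(0)=0$, the mapping $\eta$ is nonconstant and so open. Then
$\eta(\ID)$ is a bounded open neighbourhood of $0$ whose boundary lies in $\eta(\IS)$. Hence
$\eta(\IS)$ contains at least two nonzero points of the imaginary axis.

Rotating the target, we may assume $g(1)=h(1)=1$. If $w\in\IS$ and $\eta(w)$ is nonzero and purely
imaginary, then $g(w)=\overline{h(w)}$, that is $g(w)h(w)=1$. By (d), both $g$ and $h$ preserve the
orientation of $\IS$, so the argument of $gh$ increases strictly by $4\pi$ around the circle. Thus
$gh=1$ at exactly two points of $\IS$. One of them is $w=1$, where $\eta$ vanishes. So $\eta(\IS)$
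contains at most one nonzero point of the imaginary axis, a contradiction. \hfill$\Box$

\end{document}
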